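\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb}

\newtheorem{theo}{Theorem}
\newtheorem{pro}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}

\newcommand{\fg}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cG}{\mathcal G}
\newcommand{\bR}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\rU}{\mathrm U}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\End}{End}

\title[Integrating representations with one estimate]
{Integrating representations of Banach--Lie algebras with one estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

This note contains a short proof of Merigon's criterion \cite{Mer} for a
representation $\alpha$ of a Banach--Lie algebra $\fg$, by skew-symmetric
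operators on a dense subspace of a Hilbert space, to come from a unitary
representation of the simply connected group $G$ with Lie algebra $\fg$.

In finite dimensions such criteria are due to Nelson \cite{Nel}, to Flato,
Simon, Snellman and Sternheimer \cite{FSSS,Si} and to J{\o}rgensen and Moore
\cite{JM}. Except for Nelson's, they rest on the relation
\begin{equation}\label{E:com}
e^{\alpha(x)}\alpha(y)e^{-\alpha(x)}=\alpha(e^{\ad x}y).
\end{equation}
Neeb \cite{Ne11} treated Banach--Lie algebras acting on analytic vectors.
Merigon assumes that $\fg$ is a direct sum of closed subspaces
$\fa_1,\dots,\fa_n$ and that \eqref{E:com} holds whenever $x$ lies in one of
them. His theorem is applied in \cite{MN,MNO}; we know of no proof other than
the original one.

As in \cite{FSSS} and \cite{Mer}, we define the representation near $\one$ by
\begin{equation}\label{E:pi}
\pi(\exp x_1\cdots\exp x_n)=e^{\alpha(x_1)}\cdots e^{\alpha(x_n)},
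\qquad x_j\in\fa_j .
\end{equation}
The difficulty is to prove that $\pi$ is multiplicative. For this, Merigon
differentiates $e^{\alpha(x(t))}v$ along a curve $x(t)$ by means of Duhamel's
formula, computes logarithmic derivatives for the Hausdorff series, and appeals
to uniqueness in a Cauchy problem. He then obtains the smoothness of the
vectors from a theorem of Neeb.

We use none of these steps, and differentiate only products of one-parameter
groups with fixed generators. Such products define a homomorphism $\rho$ from
a group of paths in $G$ to the unitary group, and the proof comes down to one
inequality: a path of size $\eps$ with endpoint $\exp z$ acts on a vector $v$
of the domain by
\[
v\mapsto v+\alpha(z)v+O(\eps^2).
\]
In particular a \emph{closed} path of size $\eps$ moves $v$ by $O(\eps^2)$
only. Being a homomorphism, $\rho$ is then constant along smooth families of
closed paths, and this is the multiplicativity of \eqref{E:pi}. The same
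inequality, applied to open paths, gives the continuity of $\pi$, its
derivative and the smoothness of the vectors.

The idea of integrating a representation along paths and then showing that
only the endpoint matters is classical. Toledano Laredo \cite{TL} carried it
out for unitary representations of infinite dimensional groups, with product
integrals and under different hypotheses. Our inequality is the first order
Dyson expansion, and it reflects the familiar fact that the holonomy of a small
loop is of the order of its area. The contribution of this note is to show that
this rough bound is enough.

Section~\ref{S:main} contains the statements. We construct $\rho$ in
Section~\ref{S:com}, prove the inequality in Section~\ref{S:est} and deduce
Merigon's theorem in Section~\ref{S:proof}. Section~\ref{S:gen} is a
complement, showing that the method also works without the decomposition
of~$\fg$.

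\section{Main results}\label{S:main}

Throughout, $G$ is a connected, simply connected Banach--Lie group with Lie
algebra $\fg$, and $\cD$ is a dense subspace of a Hilbert space $\cH$. We fix a
Lie algebra homomorphism $\alpha:\fg\to\End(\cD)$ whose values are
skew-symmetric. We assume that it is \emph{strongly continuous}: for each
$v\in\cD$, the vector $\alpha(x)v\in\cH$ depends continuously on $x\in\fg$.

The representation $\alpha$ \emph{integrates} if there is a continuous unitary
representation $\pi:G\to\rU(\cH)$ such that, for each $v\in\cD$, the orbit map
$g\mapsto\pi(g)v$ is smooth and its differential at $\one$ is
$x\mapsto\alpha(x)v$.

For a subset $S\subseteq\fg$ with $\bR S=S$ we consider the following
conditions, each required for all $x\in S$.
\begin{enumerate}
\item[\bf(A1)] The closure of $\alpha(x)$ is skew-adjoint. We write
$e^{t\alpha(x)}$ for the unitary group that it generates.
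\item[\bf(A2)] The operator $e^{\alpha(x)}$ maps $\cD$ into itself.
\item[\bf(A3)] The relation \eqref{E:com} holds on $\cD$ for every $y\in\fg$.
\end{enumerate}

\begin{theo}[Merigon {\cite[Theorem 1]{Mer}}]\label{T}
Suppose that $\fg=\fa_1\oplus\dots\oplus\fa_n$ with closed subspaces $\fa_j$,
and that {\bf(A1--3)} hold for $S=\fa_1\cup\dots\cup\fa_n$. Then $\alpha$
integrates.
\end{theo}

Besides basic functional analysis and calculus on Banach--Lie groups, the proof
uses only the \emph{monodromy principle} \cite[Ch.~III, \S6, Lemma~1]{Bou}: if
$f$ maps a neighbourhood of $\one$ in $G$ to a group, and $f(gh)=f(g)f(h)$ for
all $g,h$ close enough to $\one$, then some homomorphism defined on $G$ agrees
with $f$ near $\one$.

One further step gives a stronger statement, which we have not found in the
literature. In finite dimensions, criteria involving only a set of Lie
generators go back to \cite{Si} and \cite{JM}.

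\begin{theo}\label{T2}
Suppose that {\bf(A1--3)} hold for a set $S=\bR S$ which generates a dense Lie
subalgebra of $\fg$. Then $\alpha$ integrates.
\end{theo}

In the next two sections $S=\bR S$ is any set for which {\bf(A1--3)} hold.

\section{The commutation relation along paths}\label{S:com}

By a \emph{path} we mean a $C^1$-map $\gamma:[0,1]\to G$ with
$\gamma(0)=\one$. Paths form a group under \emph{pointwise} multiplication. We
write $\delta\gamma(t)=\gamma(t)^{-1}\gamma'(t)\in\fg$, and
$\eta_x(t)=\exp tx$ for $x\in\fg$. The product rule in $G$ gives
\begin{equation}\label{E:leib}
\delta(\gamma\eta_x)(t)=e^{-t\ad x}\,\delta\gamma(t)+x .
\end{equation}
Since $\eta_x^{-1}=\eta_{-x}$, the finite products of paths $\eta_x$ with
$x\in S$ form a subgroup, which we call $\cP$. The following computation is the
usual one (cf.~\cite{FSSS}). It is the only place in the proof of
Theorem~\ref{T} where {\bf(A2)} and {\bf(A3)} are used.

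\begin{lem}\label{L:der}
Let $x_1,\dots,x_k\in S$, $\gamma=\eta_{x_1}\cdots\eta_{x_k}$ and
$u(t)=e^{t\alpha(x_1)}\cdots e^{t\alpha(x_k)}$. Then, for $v\in\cD$,
\begin{equation}\label{E:der}
\frac{d}{dt}\,u(t)v=u(t)\,\alpha(\delta\gamma(t))\,v .
\end{equation}
\end{lem}

\begin{proof}
This is clear for $k=0$. Assume it for $\gamma$ and $u$, and append a factor
$x\in S$. By {\bf(A2)}, $w(t):=e^{t\alpha(x)}v$ lies in $\cD$, and
$w'(t)=\alpha(x)w(t)$. As $u$ is unitary and strongly continuous, the
difference quotient of $u(t)w(t)$,
\[
u(t+h)\,\frac{w(t+h)-w(t)}{h}+\frac{u(t+h)-u(t)}{h}\,w(t),
\]
converges to $u(t)\,\alpha(x+\delta\gamma(t))\,w(t)$. By {\bf(A3)} and
\eqref{E:leib} this limit is equal to
$u(t)e^{t\alpha(x)}\alpha(\delta(\gamma\eta_x)(t))v$.
\end{proof}

If $\gamma$ is the constant path, \eqref{E:der} shows that $u(1)=\one$. Every
relation between the generators $\eta_x$ is therefore satisfied by the
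operators $e^{\alpha(x)}$, and we obtain a well-defined homomorphism
\[
\rho:\cP\to\rU(\cH),\qquad
\rho(\eta_{x_1}\cdots\eta_{x_k})=e^{\alpha(x_1)}\cdots e^{\alpha(x_k)} .
\]

\section{The second order estimate}\label{S:est}

We measure the vectors of $\cD$ by the seminorms of \cite[\S4]{Ne10}. Their
finiteness is a known consequence of the closed graph theorem
(cf.~\cite[\S4]{Ne11}); we recall the argument.

\begin{lem}\label{L:norm}
For $v\in\cD$ and $k\geq1$, the $k$-linear map
\[
\omega_v^k:\fg^k\to\cH,\qquad
(y_1,\dots,y_k)\mapsto\alpha(y_1)\cdots\alpha(y_k)v
\]
is bounded. We denote its norm by $\|v\|_k$.
\end{lem}

\begin{proof}
Fix all the variables but $y_j$. For $w\in\cD$,
\[
\langle\omega^k_v(y_1,\dots,y_k),w\rangle
=\pm\langle\alpha(y_j)\cdots\alpha(y_k)v,\;
\alpha(y_{j-1})\cdots\alpha(y_1)w\rangle
\]
is continuous in $y_j$. Since $\cD$ is dense, the linear map
$y_j\mapsto\omega_v^k(y_1,\dots,y_k)$ has a closed graph and is thus
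continuous. A separately continuous multilinear map on Banach spaces is
bounded, by the uniform boundedness principle.
\end{proof}

\begin{pro}\label{P}
Let $\Phi:\fg\to G$ be smooth with $\Phi(0)=\one$ and $\dd\Phi(0)=\id$. There
are constants $r,C>0$ with the following property. If $z:[0,1]\to\fg$ is a
$C^1$-curve with $z(0)=0$, $\eps:=\sup_t\|z'(t)\|<r$ and $\Phi\circ z\in\cP$,
then for all $v\in\cD$
\begin{equation}\label{E:est}
\bigl\|\rho(\Phi\circ z)v-v-\alpha(z(1))v\bigr\|
\leq C\eps^2\bigl(\|v\|_1+\|v\|_2\bigr).
\end{equation}
\end{pro}

\begin{proof}
The operator $A(x):=\Phi(x)^{-1}\dd\Phi(x)$ on $\fg$ depends smoothly on $x$,
and $A(0)=\id$. Choose $C\geq2$ and $0<r\leq1/C$ with
$\|A(x)-\id\|\leq C\|x\|$ for $\|x\|<r$. Put
$\xi:=\delta(\Phi\circ z)=A(z)z'$. Since $\|z(t)\|\leq\eps$, we have
\[
\|\xi(t)-z'(t)\|\leq C\eps^2\qquad\text{and}\qquad\|\xi(t)\|\leq2\eps .
\]
Let $u$ be attached to $\Phi\circ z$ as in Lemma~\ref{L:der}. The right-hand
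side of \eqref{E:der} is continuous in $t$, so we may integrate it. This gives
first $\|u(t)w-w\|\leq2\eps\|w\|_1$ for all $w\in\cD$, and secondly
\[
u(1)v-v-\alpha(z(1))v
=\int_0^1\Bigl(u(t)\,\alpha\bigl(\xi(t)-z'(t)\bigr)v
+\bigl(u(t)-\one\bigr)\alpha(z'(t))v\Bigr)\,dt .
\]
The first term of the integrand has norm at most $C\eps^2\|v\|_1$, and the
second at most $2\eps\|\alpha(z'(t))v\|_1\leq2\eps^2\|v\|_2$.
\end{proof}

\section{Proof of the main theorem}\label{S:proof}

For $x=x_1+\dots+x_n$ with $x_j\in\fa_j$, set
\[
\Phi(x)=\exp x_1\cdots\exp x_n,\qquad\varphi_x(t)=\Phi(tx),
\]
so that $\varphi_x=\eta_{x_1}\cdots\eta_{x_n}\in\cP$. The projections
$x\mapsto x_j$ are continuous by the open mapping theorem, so $\Phi$ is smooth
with $\dd\Phi(0)=\id$. Hence $\Phi$ maps an open ball $B$ around $0$
diffeomorphically onto an open set $V\subseteq G$. Let $\Psi:V\to B$ be the
inverse map and define, in accordance with \eqref{E:pi},
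\[
\pi_0(g)=\rho(\varphi_{\Psi(g)}),\qquad g\in V .
\]

\subsection*{Multiplicativity}
Let $B'\subseteq B$ be a ball around $0$ with $\Phi(B')\Phi(B')\subseteq V$,
and let $x,y\in B'$. For $0\leq s\leq1$ put
\[
m(s)=\Psi\bigl(\Phi(x)\Phi(sy)\bigr),\qquad
\ell_s=\varphi_x\,\varphi_{sy}\,\varphi_{m(s)}^{-1}\in\cP .
\]
Then $\ell_s(t)$ is smooth in $(s,t)$ and $\ell_s(0)=\ell_s(1)=\one$. Moreover
$\ell_0$ is the constant path, because $m(0)=x$.

Fix $s$. Since $[0,1]$ is compact, the curve
\[
z_h(t)=\Psi\bigl(\ell_s(t)^{-1}\ell_{s+h}(t)\bigr),\qquad 0\leq t\leq1,
\]
is defined for all small $h$ with $s+h\in[0,1]$. It is smooth in $(h,t)$ and
vanishes identically for $h=0$, so $\sup_t\|z_h'(t)\|=O(|h|)$. Also
$z_h(0)=z_h(1)=0$. For $v\in\cD$, the estimate \eqref{E:est} therefore gives
\[
\|\rho(\ell_{s+h})v-\rho(\ell_s)v\|
=\|\rho(\ell_s^{-1}\ell_{s+h})v-v\|=O(h^2).
\]
Thus $s\mapsto\rho(\ell_s)v$ has derivative zero everywhere. As $\cD$ is dense,
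$\rho(\ell_1)=\rho(\ell_0)=\one$, which means that
\[
\pi_0(\Phi(x))\,\pi_0(\Phi(y))=\pi_0\bigl(\Phi(x)\Phi(y)\bigr).
\]
By the monodromy principle, there is a homomorphism $\pi:G\to\rU(\cH)$ which
agrees with $\pi_0$ near $\one$.

\subsection*{Smoothness}
Taking $z(t)=tx$ in \eqref{E:est} we find, for all sufficiently small $x$ and
all $w\in\cD$,
\[
\|\pi(\Phi(x))w-w-\alpha(x)w\|\leq C\|x\|^2\bigl(\|w\|_1+\|w\|_2\bigr).
\]
Fix $v\in\cD$. Let $F_0(g)=\pi(g)v$, and for $k\geq1$ let
$F_k(g)=\pi(g)\circ\omega_v^k$, an element of the Banach space of bounded
$k$-linear maps $\fg^k\to\cH$. Apply the last inequality to
$w=\alpha(y_1)\cdots\alpha(y_k)v$ with $\|y_i\|\leq1$. Since $\pi(g)$ is
unitary, we get for all $k\geq0$ and $g\in G$
\[
\bigl\|F_k(g\Phi(x))-F_k(g)-F_{k+1}(g)(x,\cdot\,)\bigr\|
\leq C\|x\|^2\bigl(\|v\|_{k+1}+\|v\|_{k+2}\bigr).
\]
So $F_k$ is Fr\'echet differentiable, and its derivative, in the left
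trivialisation of $TG$, is $F_{k+1}$. In particular all the $F_k$ are
continuous, and if all of them are of class $C^p$, then all of them are of
class $C^{p+1}$. Hence the orbit map $F_0$ is smooth, and
$\dd F_0(\one)x=\alpha(x)v$. Finally $\pi$ is continuous, because it is unitary
and its orbit maps are continuous on the dense subspace $\cD$.
Theorem~\ref{T} is proved.\qed

\section{Removing the decomposition}\label{S:gen}

Section~\ref{S:proof} used only that $\rho$ is a unitary representation of a
group of paths containing every $\varphi_x$, and that \eqref{E:est} holds on
this group. To prove Theorem~\ref{T2} we arrange this for $\Phi=\exp$, that is,
for $\varphi_x=\eta_x$, by passing to the closure of $\cP$.

We need two more standard facts. First, the group $\cG$ of all paths is a
Banach--Lie group. Its Lie algebra consists of the $C^1$-curves
$z:[0,1]\to\fg$ with $z(0)=0$, normed by $\|z\|=\sup_t\|z'(t)\|$, and its
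exponential map is $z\mapsto\exp\circ z$ (cf.~\cite[Theorem~IV.1.12]{Ne06}).
Secondly, Trotter's formula $\exp(a+b)=\lim_N(\exp\frac aN\exp\frac bN)^N$
holds in every Banach--Lie group \cite[Ch.~III, \S6]{Bou}.

\begin{proof}[Proof of Theorem~\ref{T2}]
We may take for $S$ the set of all elements whose real multiples satisfy
{\bf(A1--3)}. For $x,y\in S$, the operator $\alpha(e^{t\ad x}y)$ is conjugate
to $\alpha(y)$ by $e^{t\alpha(x)}$, which preserves $\cD$ and satisfies
\eqref{E:com}. Hence $e^{t\ad x}y\in S$. Differentiating at $t=0$, we see that
the closed linear span of $S$ is a Lie subalgebra, so it is $\fg$.

Let $\overline\cP$ be the closure of $\cP$ in $\cG$. The map $x\mapsto\eta_x$
is continuous, and $\eta_{x+y}=\lim_N(\eta_{x/N}\,\eta_{y/N})^N$ by Trotter's
formula in $\cG$. Therefore
$\{x\in\fg:\eta_{sx}\in\overline\cP\text{ for all }s\in\bR\}$ is a closed
subspace. It contains $S$, so $\eta_x\in\overline\cP$ for every $x\in\fg$.

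Apply Proposition~\ref{P} with $\Phi=\exp$, and shrink $r$ so that
$z\mapsto\exp\circ z$ is a chart of $\cG$ on the ball $\|z\|<r$. By
\eqref{E:est} and the density of $\cD$, $\rho$ is strongly continuous at the
identity of $\cP$. If a sequence $\gamma_i\in\cP$ converges to
$\gamma\in\overline\cP$, then for $v\in\cH$
\[
\|\rho(\gamma_i)v-\rho(\gamma_j)v\|=\|\rho(\gamma_j^{-1}\gamma_i)v-v\|\to0
\qquad(i,j\to\infty).
\]
So $\rho(\gamma_i)$ converges strongly to an isometry $\rho(\gamma)$, which
does not depend on the sequence. This extension of $\rho$ to the group
$\overline\cP$ is multiplicative, hence unitary.

If $\exp\circ z\in\overline\cP$ and $\|z\|<r$, there are $z_i\to z$ with
$\exp\circ z_i\in\cP$, and \eqref{E:est} passes to the limit. The argument of
Section~\ref{S:proof} now applies, with $\exp$ in place of $\Phi$ and
$\overline\cP$ in place of $\cP$.
\end{proof}

\begin{thebibliography}{FSSS}

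\bibitem[Bou]{Bou} N.~Bourbaki, \emph{Lie Groups and Lie Algebras, Chapters
1--3}, Springer, Berlin, 1989.

\bibitem[FSSS]{FSSS} M.~Flato, J.~Simon, H.~Snellman and D.~Sternheimer,
\emph{Simple facts about analytic vectors and integrability}, Ann. Sci.
\'Ecole Norm. Sup. (4) \textbf{5} (1972), 423--434.

\bibitem[JM]{JM} P.~E.~T. J{\o}rgensen and R.~T. Moore, \emph{Operator
Commutation Relations}, Reidel, Dordrecht, 1984.

\bibitem[Mer]{Mer} S.~Merigon, \emph{Integrating representations of
Banach--Lie algebras}, J. Funct. Anal. \textbf{260} (2011), 1463--1475;
arXiv:1003.0999.

\bibitem[MN]{MN} S.~Merigon and K.-H. Neeb, \emph{Analytic extension techniques
for unitary representations of Banach--Lie groups}, Int. Math. Res. Not.
(2012); arXiv:1102.0213.

\bibitem[MNO]{MNO} S.~Merigon, K.-H. Neeb and G.~\'Olafsson,
\emph{Integrability of unitary representations on reproducing kernel spaces},
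Represent. Theory \textbf{19} (2015), 24--55.

\bibitem[Ne06]{Ne06} K.-H. Neeb, \emph{Towards a Lie theory of locally convex
groups}, Jpn. J. Math. \textbf{1} (2006), 291--468.

\bibitem[Ne10]{Ne10} K.-H. Neeb, \emph{On differentiable vectors for
representations of infinite dimensional Lie groups}, J. Funct. Anal.
\textbf{259} (2010), 2814--2855; arXiv:1002.1602.

\bibitem[Ne11]{Ne11} K.-H. Neeb, \emph{On analytic vectors for unitary
representations of infinite dimensional Lie groups}, Ann. Inst. Fourier
\textbf{61} (2011), 1839--1874; arXiv:1002.4792.

\bibitem[Nel]{Nel} E.~Nelson, \emph{Analytic vectors}, Ann. of Math. (2)
\textbf{70} (1959), 572--615.

\bibitem[Si]{Si} J.~Simon, \emph{On the integrability of representations of
finite dimensional real Lie algebras}, Comm. Math. Phys. \textbf{28} (1972),
39--46.

\bibitem[TL]{TL} V.~Toledano Laredo, \emph{Integrating unitary representations
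of infinite-dimensional Lie groups}, J. Funct. Anal. \textbf{161} (1999),
478--508.

\end{thebibliography}
\end{document}
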